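\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{The leafwise Ricci flow on foliated 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E20, 57R30, 53C12}
\keywords{Ricci flow, surface lamination, Reeb component, isoperimetric inequality, cigar soliton}

\begin{document}

\begin{abstract}
On a foliated closed 3-manifold without spherical leaves, we prove that the Ricci flow along the leaves, started from any metric, has curvature $O(1/t)$ if there is no Reeb component, and develops a cigar soliton if there is one. We also prove that on every compact surface lamination without spherical leaves the flow exists for all time with uniformly bounded curvature.
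\end{abstract}

\maketitle

\section{Introduction}

By the work of Hamilton \cite{H} and Chow \cite{Chow}, the long time behavior of the Ricci flow on a closed surface is decided by the topology of the surface. It is natural to look for such a description when the surface is replaced by a compact space foliated by surfaces. In this setting uniformization is well understood when all leaves are conformally hyperbolic: Candel \cite{Candel} proved that their Poincar\'e metrics then vary continuously from leaf to leaf. For parabolic leaves the corresponding statement is false, as Ghys showed in \cite{Ghys}.

The Ricci flow along the leaves was studied by Mu\~niz and Verjovsky \cite{MV}, who used it to give a new proof of Candel's theorem. On a single non-compact surface the flow exists in great generality by the work of Giesen and Topping \cite{GT1}, who also proved its convergence on hyperbolic surfaces. Wu \cite{Wu} studied convergence to the cigar soliton for a class of complete metrics on $\R^2$. These results do not give uniform control of the curvature on a general foliation, where hyperbolic and parabolic leaves may accumulate on each other. Indeed, on a complete surface a Ricci flow which starts with bounded curvature can have unbounded curvature later \cite{GT2}.

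In this paper we determine the behavior of the curvature for all smooth foliations of closed 3-manifolds and all initial metrics. There are three classes of such foliations: (i) those with a spherical leaf, (ii) those with a Reeb component, and (iii) those with neither. Here a leaf is \emph{spherical} if its universal cover is $S^2$. By Reeb's stability theorem the classes (i) and (ii) are disjoint.

Let $g(t)$ be a family of metrics on the leaves, with Gauss curvature $K$, which solves the \emph{leafwise Ricci flow}
\begin{equation}\label{RF}
\frac{\partial}{\partial t}g=-2Kg,\qquad g(0)=g_0 .
\end{equation}
It turns out that the flow distinguishes the three classes.

\begin{theorem}\label{Main1}
Let $\F$ be a smooth transversely oriented foliation by surfaces of a closed connected oriented 3-manifold $M$, and let $g_0$ be any leafwise metric.
\begin{itemize}
\item[(i)] If $\F$ has a spherical leaf, the flow \eqref{RF} becomes singular in finite time.
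\item[(ii)] If $\F$ has a Reeb component, the flow exists for all time and
$$C^{-1}\le \max_M|K(\cdot,t)|\le C .$$
On each interior leaf of the Reeb component it converges, along a sequence of base points and times and without rescaling, to a cigar soliton.
\item[(iii)] If $\F$ has neither, the flow exists for all time and
$$\max_M|K(\cdot,t)|\le C/t .$$
\end{itemize}
\end{theorem}

In Hamilton's terminology, the flow is of Type IIb in case (ii) and of Type III in case (iii). The orientation hypotheses can always be arranged in a finite cover. For laminations in any codimension we obtain the following.

\begin{theorem}\label{Main2}
Let $X$ be a compact surface lamination without spherical leaves, and let $g_0$ be any leafwise metric. Then \eqref{RF} has a solution for all $t\ge0$, and $K$ is bounded on $X\times[0,\infty)$. In addition:
\begin{itemize}
\item[(a)] If the length $L$ and area $A$ of every disc in the universal cover of every leaf of $g_0$ satisfy $L^2\ge\alpha A$, where $0<\alpha\le4\pi$, then
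$$-\frac1{2t}\le K\le\Big(\frac{4\pi}{\alpha}-1\Big)\frac1{2t}.$$
\item[(b)] If every invariant measure of $X$ has negative Euler characteristic, then $g(t)/2t$ converges, with all leafwise derivatives, to a leafwise metric of curvature $-1$.
\end{itemize}
\end{theorem}

Part (b) can also be deduced from \cite{Candel} and \cite{GT1}, and is close to \cite{MV}. We include it because it comes from the same estimate, without uniformizing any leaf. To our knowledge, parts (ii) and (iii) of Theorem \ref{Main1} and the remaining curvature bounds in Theorem \ref{Main2} are new.

The analytic part of the proof is based on Hamilton's idea \cite{Hiso} of following isoperimetric quantities along the flow, in the form of a comparison principle due to Andrews and Bryan \cite{AB}. Bryan \cite{Bryan} extended this principle to the universal covers of closed surfaces, and our comparison functions are modeled on his. Our leaves have no cocompact symmetry, so optimal regions need not exist. We deal with this by putting a slowly growing weight on the length.

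The topological part is a uniform quadratic isoperimetric inequality for the leaves of a foliation of class (iii). For a taut foliation, Sullivan's closed 2-form \cite{Sullivan2} bounds the area of a disc in a leaf by the area of any spanning disc in $M$. This argument fails near torus leaves which meet no closed transversal, and it is too weak when $M$ has Nil or Sol geometry. We treat the first difficulty by a projection estimate of Loomis-Whitney type, and the second by confining the leaves to slabs.

The paper is arranged in the following way. Section 2 collects what we need about laminations, foliations and the flow. In Section 3 we derive the upper curvature bounds from three isoperimetric lemmas, which are proved in Section 4. Section 5 treats Reeb components.

\section{Surface laminations and leafwise Ricci flow}

\subsection{Surface laminations}
We refer to \cite{Candel} and \cite{CC} for the following notions. A \emph{compact surface lamination} is a compact metrizable space $X$ covered by charts $B\times T$, with $B\subset\R^2$ open, whose transition maps have locally the form $(x,\tau)\mapsto(x'(x,\tau),\tau'(\tau))$. All $x$-derivatives of $x'$ are required to be continuous in $(x,\tau)$. The same regularity is required of leafwise metrics and leafwise vector fields.

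Fix a leafwise metric $g_0$. By compactness the leaves have uniformly \emph{bounded geometry}: they are complete, the injectivity radius is at least some $i_0>0$, and the curvature $K_0$ and each of its covariant derivatives are bounded. The universal cover $P$ of a non-spherical leaf is diffeomorphic to $\R^2$ and satisfies the same bounds. We call it a \emph{plane of $X$}.

A \emph{disc} $D\subset P$ is a compact domain bounded by a smooth Jordan curve. We write $A=A(D)$ for its area and $L=L(D)$ for the length of $\partial D$. If $K\le\kappa$ on $D$ with $\kappa\ge0$, then Bol's inequality \cite{BZ} states that
\begin{equation}\label{Bol}
L^2\ge4\pi A-\kappa A^2 .
\end{equation}
If $L<i_0$, then $\partial D$ lies in an embedded geodesic ball of radius $L$. So does $D$, and hence $A\le CL^2$. Therefore there is $c_0\in(0,1]$ such that, for $g_0$, all discs in all planes of $X$ satisfy
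\begin{equation}\label{trivial}
L^2\ge c_0\min\{A,1\}.
\end{equation}

An \emph{invariant measure} is a probability measure $m$ on $X$ with $\int\operatorname{div}V\,dm=0$ for every leafwise vector field $V$. Equivalently, $m$ is locally the product of the area of $g_0$ and a holonomy invariant transverse measure. Its \emph{Euler characteristic} is
$$\chi(m)=\frac1{2\pi}\int_XK_0\,dm .$$
A lamination may have no invariant measure, in which case the hypothesis of Theorem \ref{Main2}(b) is satisfied.

\subsection{Foliations of 3-manifolds}
Let $(M,\F)$ be as in Theorem \ref{Main1}. A \emph{Reeb component} is a solid torus in $M$ on which $\F$ is homeomorphic to the Reeb foliation. Its boundary is a leaf, and its interior leaves are planes which spiral towards the boundary. We use the following results for foliations of class (iii).
\begin{itemize}
\item[(F1)] The manifold $M$ is irreducible, $\pi_2(M)=0$, and every leaf is $\pi_1$-injective (Novikov \cite{Novikov}, Rosenberg \cite{Rosenberg}). In particular the planes of $\F$ are the leaves of the lifted foliation on the universal cover $\wt M$.
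\item[(F2)] A leaf which meets no closed transversal is a torus (Novikov \cite{Novikov}, Goodman \cite{Goodman}).
\item[(F3)] If $M$ has neither Nil nor Sol geometry, then every loop of length $L$ in $\wt M$ bounds a Lipschitz disc of area at most $C(L^2+1)$.
\end{itemize}
Statement (F3) holds because $\pi_1(M)$ is then automatic, by \cite[Theorem 12.4.7]{Epstein} and Perelman's geometrization theorem \cite{KL}, and automatic groups have at most quadratic Dehn function \cite[Theorem 2.3.12]{Epstein}.

\subsection{Leafwise Ricci flow}
The flow \eqref{RF} preserves the conformal class, so we write $g(t)=e^ug_0$. The following local theory is standard; compare \cite{MV}.

\begin{proposition}\label{short}
On a compact surface lamination, \eqref{RF} has a unique solution by leafwise metrics on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $K$ is unbounded on $X\times[0,T^*)$. Moreover
\begin{equation}\label{lower}
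K\ge\max\Big\{-\frac1{2t},\,-\max_X|K_0|\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
On the universal cover of each leaf, Shi's theorem \cite{Shi} gives a complete solution of bounded curvature, for a time which depends only on $\max|K_0|$. The solution is unique in this class \cite{CZ}, so it descends to the leaf. By Shi's derivative estimates, all derivatives of $u$ are bounded uniformly over the leaves on any finite time interval on which $K$ is uniformly bounded, and the solution can then be continued.

To prove transverse continuity, let $x_j\to x$ and let $P$ be the universal cover of the leaf through $x$. Since $P$ is simply connected, on each compact subset of $P$ the covering map is a leafwise smooth limit of immersions $\phi_j$ into the leaves through $x_j$, which send the base point to $x_j$. Every subsequence of $\phi_j^*g(t)$ subconverges smoothly to a complete Ricci flow of bounded curvature on $P$ starting from $g_0$. By uniqueness the limit is $g(t)$. Hence $u$ and its leafwise derivatives are continuous on $X$.

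Finally, \eqref{lower} follows from $\partial_tK=\Delta K+2K^2$ and the maximum principle.
\end{proof}

\section{Curvature bounds for the leafwise Ricci flow}

Throughout this section $X$ has no spherical leaf and $P$ is a plane of $X$. By \eqref{lower} we only have to bound $K$ from above. For a function $F(a,t)$ put
$$\mathcal N(F)=FF_{aa}-F_a^2+4\pi F_a .$$
We call a smooth function $F$ on $[0,\infty)\times[0,T]$ a \emph{barrier} if
\begin{itemize}
\item[(B1)] $F(0,t)=0$, $F_a(0,t)=4\pi$, $F_a>0$, and $\sqrt F$ is concave in $a$;
\item[(B2)] $F(a,t)\le CF(a,0)$ for some constant $C$;
\item[(B3)] $F_t\le\mathcal N(F)$.
\end{itemize}

\begin{lemma}\label{comparison}
Let $T<T^*$ and let $F$ be a barrier. If all discs in $P$ satisfy
$$L^2\ge F(A,t)$$
with respect to $g(t)$ at $t=0$, then they do so for every $t\in[0,T]$.
\end{lemma}

The proof is given in Section 4. Small geodesic discs centered at $x$ satisfy $L^2=4\pi A-K(x)A^2+o(A^2)$. Thus the conclusion of the lemma implies
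\begin{equation}\label{extract}
K(x,t)\le-\tfrac12F_{aa}(0,t).
\end{equation}
We now construct the barriers.

\begin{lemma}\label{barriers}
Let $\beta,\sigma,s$ solve
$$\beta'=-2\beta^2,\qquad \sigma'=2\beta b,\qquad s'=\sigma,\qquad\text{where } b=4\pi-\sigma,$$
with initial values $\beta_0\ge0$, $0<\sigma_0<4\pi$, $s_0>0$ such that $\sigma_0^2\ge4\beta_0b_0s_0$. Then
$$F(a,t)=\sigma a+\beta a^2+bs\,(1-e^{-a/s})$$
is a barrier for every $T$. If $\beta_0=0$, then so is $G=W(1-e^{-F/W})$ for every $W>0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ode}
\beta=\frac{\beta_0}{1+2\beta_0t},\qquad b=\frac{b_0}{1+2\beta_0t},\qquad s\ge s_0+\sigma_0t .
\end{equation}
Since $F(a,t)\le4\pi a+\beta_0a^2$ and $F(a,0)\ge\sigma_0a+\beta_0a^2$, condition (B2) holds. From $F_a\ge\sigma+2\beta a$, $F_{aa}\le2\beta$ and $0\le F\le\sigma a+\beta a^2+bs$ we get
$$F_a^2-2FF_{aa}\ge\sigma^2-4\beta bs .$$
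The right hand side is non-negative at $t=0$ and has time derivative $16\beta^2bs\ge0$. Hence $\sqrt F$ is concave, and (B1) follows.

For (B3), write $y=a/s$, $q=(1-e^{-y})/y$ and $F_1=F-\beta a^2$. Regarding $F_1$ as a function of $(a,\sigma,s)$, we compute
$$\mathcal N(F_1)=b\sigma(1-e^{-y}-ye^{-y})=\sigma\,\partial_sF_1,\qquad \partial_\sigma F_1=a(1-q).$$
Therefore
\begin{align*}
\mathcal N(F)&=\mathcal N(F_1)-2\beta^2a^2+\beta\big(8\pi a+2F_1+a^2\partial_a^2F_1-4a\,\partial_aF_1\big)\\
&=\mathcal N(F_1)-2\beta^2a^2+\beta ab\,\big(2+2q-(y+4)e^{-y}\big),\\
F_t&=\mathcal N(F_1)-2\beta^2a^2+\beta ab\,(2-2q).
\end{align*}
The difference is $\beta ab\,(4q-(y+4)e^{-y})$. It is non-negative because $qe^y\ge1+y/2$.

If $\beta_0=0$, then $F$ is concave. The function $z\mapsto W(1-e^{-z/W})$ is increasing and concave, and has value $0$ and slope $1$ at $0$. So $G$ satisfies (B1) and (B2). Using $G/W+e^{-F/W}=1$ we find
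$$\mathcal N(G)-G_t=e^{-F/W}\big(\mathcal N(F)-F_t+(G-F)F_{aa}\big)\ge0,$$
since $G\le F$ and $F_{aa}\le0$.
\end{proof}

\begin{theorem}\label{planes}
Let $0<t<T^*$.
\begin{itemize}
\item[(a)] If all discs in $(P,g_0)$ satisfy $L^2\ge\min\{\alpha A,W\}$, where $0<\alpha\le4\pi$ and $0<W\le\infty$, then on $P$
\begin{equation}\label{upper}
K\le\frac{4\pi-\alpha}{2\alpha t}+\frac{8\pi^2}{W}.
\end{equation}
\item[(b)] If all discs in $(P,g_0)$ satisfy $L\ge hA$ with $h>0$, then on $P$
$$K\le-\frac1{2t}+\frac C{t^2},$$
where $C$ depends only on $h$ and $(X,g_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a) let $\beta_0=0$. In case (b) let $W=\infty$ and $\alpha=\beta_0=\frac12\min\{c_0,h^2\}$. By \eqref{trivial}, in both cases all discs in $(P,g_0)$ satisfy
\begin{equation}\label{hyp}
L^2\ge\min\{\alpha A+\beta_0A^2,\,W\}.
\end{equation}
Fix $0<\sigma_0<\alpha$, and take the barrier $G$ of Lemma \ref{barriers} with $s_0$ small. We put $G=F$ if $W=\infty$. In either case $G\le\min\{F,W\}$.

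We check that $L^2\ge G(A,0)$. Let $y_0=b_0/(\alpha-\sigma_0)$. For $a\ge y_0s_0$ we have $F(a,0)\le\alpha a+\beta_0a^2$, and \eqref{hyp} applies. On $[0,y_0]$ we have $1-e^{-y}\le y-cy^2$ with $c=c(y_0)>0$. So for $a\le y_0s_0$,
$$F(a,0)\le4\pi a-\Big(\frac{cb_0}{s_0}-\beta_0\Big)a^2,$$
and \eqref{Bol} applies once $s_0$ is small.

Lemma \ref{comparison} and \eqref{extract} now give
$$K\le-\tfrac12G_{aa}(0,t)=\frac b{2s}-\beta+\frac{8\pi^2}W .$$
By \eqref{ode} this proves (b). It also proves (a), after letting $\sigma_0\to\alpha$.
\end{proof}

By \eqref{trivial} we can always take $\alpha=W=c_0$ in case (a). Since $G(a,t)\ge W(1-e^{-\sigma_0a/W})$, the proof also shows that there is $c_1>0$ such that
\begin{equation}\label{noncollapse}
L^2\ge c_1\min\{A,1\}\quad\text{for all discs in }(P,g(t)),\quad 0\le t<T^* .
\end{equation}

To apply Theorem \ref{planes} we need isoperimetric inequalities for the initial metric. The next two lemmas are proved in Section 4. The first is known (it follows from \cite{Candel}), but we give a direct proof.

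\begin{lemma}\label{linear}
If $\chi(m)<0$ for every invariant measure $m$ of $X$, then there is $h>0$ such that $L\ge hA$ for all discs in all planes of $(X,g_0)$.
\end{lemma}

\begin{lemma}\label{quadratic}
If $(M,\F)$ is of class \textup{(iii)}, then there is $\alpha>0$ such that $L^2\ge\alpha A$ for all discs in all planes of $(\F,g_0)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main2}]
Estimate \eqref{upper} with $\alpha=W=c_0$, together with Proposition \ref{short}, shows that $T^*=\infty$ and that $K$ is bounded. Part (a) is \eqref{lower} and \eqref{upper} with $W=\infty$.

For (b), put $\hat g=g/2t=e^{\hat u}g_0$. By Lemma \ref{linear}, Theorem \ref{planes}(b) and \eqref{lower}, its curvature $\hat K=2tK$ satisfies $|\hat K+1|\le C/t$. By Shi's estimates the $\hat g$-derivatives of $\hat K$ are bounded for $t\ge1$. By interpolation each of them is $O(t^{-1/2})$. Since
$$\partial_t\hat u=-\frac{\hat K+1}t,$$
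integration in time shows that $\hat u$ and all its leafwise derivatives converge uniformly on $X$. The limit of $\hat g$ is therefore a leafwise metric, and it has curvature $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}\textup{(i)} and \textup{(iii)}]
The area of a 2-sphere decreases at the rate $8\pi$, which gives (i). Part (iii) follows from Lemma \ref{quadratic} and Theorem \ref{Main2}(a).
\end{proof}

\section{Isoperimetric estimates}

This section contains the proofs of Lemmas \ref{comparison}, \ref{linear} and \ref{quadratic}. We begin with a remark that is used several times. Let $f$ be non-decreasing and concave with $f(0)=0$. Then $f$ is subadditive. Given a bounded smooth domain in a plane, we can thus pass to one of its components and fill in its holes without increasing $L/f(A)$. Hence the infimum of $L/f(A)$ over discs equals the infimum over bounded smooth domains. By approximation it also equals the infimum over bounded sets of finite perimeter and positive area. The same holds if the length carries a smooth positive weight.

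\begin{proof}[Proof of Lemma \ref{comparison}]
The metrics $g(t)$, $0\le t\le T$, are uniformly equivalent and their connections differ by bounded tensors. By bounded geometry there is a smooth proper function $\psi\ge0$ on $P$ whose gradient and Hessian are bounded with respect to all of them. By the hypothesis at $t=0$, the concavity of $\sqrt F$ and (B2), there is $c>0$ such that
\begin{equation}\label{apriori}
L(\Omega)\ge c\sqrt{F(A(\Omega),t)}
\end{equation}
for all bounded sets $\Omega$ of finite perimeter and all $t\in[0,T]$.

Fix $\theta,\e\in(0,1)$ and put
$$w=e^{\e\psi}\ge1,\qquad L_w(\Omega)=\int_{\partial\Omega}w\,ds,\qquad f=\theta e^{-\Lambda\e t}\sqrt F .$$
The constant $\Lambda>0$ will depend only on the bounds for $\psi$. For $\varphi=\sqrt F$, condition (B3) reads $\varphi_t\le\varphi^2\varphi_{aa}-\varphi\varphi_a^2+4\pi\varphi_a$. The two cubic terms are non-positive and $\theta e^{-\Lambda\e t}\le1$, so
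\begin{equation}\label{strict}
f_t\le f^2f_{aa}-ff_a^2+4\pi f_a-\Lambda\e f .
\end{equation}
Let
$$J(\Omega,t)=\frac{L_w(\Omega)}{f(A(\Omega),t)},\qquad j(t)=\inf_\Omega J(\Omega,t).$$
We have $j(0)\ge1/\theta>1$. It suffices to prove $j>1$ on $[0,T]$, because for a fixed disc we can then let $\e\to0$ and $\theta\to1$.

{\bf Step 1, confinement.} Fix $1<\eta<1/\theta$. We claim that all discs $D$ with $J(D,t)\le\eta$ for some $t\in[0,T]$ lie in one compact set and have area bounded below.

Such a disc satisfies $L\le L_w\le\eta\theta\sqrt{F(A,t)}$. Since $\eta\theta<1$ and $F=4\pi a+O(a^2)$, Bol's inequality gives $A\ge a_1>0$.

Choose a regular value $R$ of $\psi$ with $e^{-\e R}\le c/2$, and let $B=\{\psi\le R\}$. The part of $\partial D$ outside $B$ has length at most $e^{-\e R}L_w\le\frac c2\sqrt{F(A,t)}$. Apply \eqref{apriori} to $D\setminus B$ and use the subadditivity of $\sqrt F$. This gives
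$$c\sqrt{F(A,t)}\le\frac c2\sqrt{F(A,t)}+L(B)+c\sqrt{F(A(B),t)} .$$
Hence $F(A,t)$, and with it $L_w$, is bounded above. On the other hand $L$ is bounded below, by \eqref{apriori} and $A\ge a_1$. So $\partial D$ has bounded length and contains a point where $w$ is bounded. Thus $\partial D$ lies in a fixed compact set. Since $P$ is a plane, so does $D$.

{\bf Step 2, an extremal disc.} On the discs of Step 1, $\log J$ is uniformly Lipschitz in $t$. Therefore $\min\{j,\eta\}$ is continuous. Suppose that $j>1$ fails, and let $t_0>0$ be the first time with $j(t_0)=1$.

By Step 1, a minimizing sequence of discs subconverges in $L^1$ to a bounded set $\Omega$ of positive area. By lower semicontinuity, $J(\Omega,t_0)=1$. The set $\Omega$ minimizes $L_w$ among bounded sets of the same area. In other words it is an isoperimetric region for the metric $w^{-2}g(t_0)$ with density $w^2$, so its boundary is smooth \cite{Morgan}. By the remark at the beginning of this section, there is a disc $D$ with $J(D,t_0)=1$.

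{\bf Step 3, variations.} The quantity $L_w-f(A,t)$ is non-negative for all discs when $t\le t_0$, and vanishes at $(D,t_0)$. Let $\nu$ be the outward unit normal of $\partial D$ and $k$ its geodesic curvature. Below, unmarked integrals are over $\partial D$, and $f$ and its derivatives are evaluated at $(A(D),t_0)$.

The first variation gives $kw+w_\nu=f_a$, that is,
\begin{equation}\label{first}
k=f_aw^{-1}-\e\psi_\nu .
\end{equation}
The parallel curve at distance $r$ has length element $(1+kr-\frac12Kr^2+\cdots)\,ds$. So the second variation in $r$ gives
$$\int(w_{\nu\nu}+2kw_\nu-Kw)\ge f_{aa}L^2+f_a\int k .$$
By \eqref{RF} and the Gauss-Bonnet formula,
$$\partial_tL_w=-\int Kw,\qquad \partial_tA=-4\pi+2\int k .$$
Therefore
\begin{align*}
0&\ge\partial_t\big(L_w-f(A,t)\big)\\
&\ge f_{aa}L^2+4\pi f_a-f_t-f_a\int k-2\int kw_\nu-\int w_{\nu\nu}.
\end{align*}
From \eqref{first} we have $kw_\nu\le\e f_a\psi_\nu$, and hence
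$$-f_a\int k-2\int kw_\nu\ge-f_a^2\int w^{-1}-\e f_a\int_D\Delta\psi\,dA .$$
Now $\int w^{-1}\le L\le L_w=f$ and $w_{\nu\nu}\le C\e w$. By concavity, $f_{aa}\le0$ and $Af_a\le f$. Combining these with \eqref{strict}, we obtain
$$0\ge f^2f_{aa}-ff_a^2+4\pi f_a-f_t-C_1\e f\ge(\Lambda-C_1)\e f,$$
where $C_1$ depends only on the bounds for $\psi$. For $\Lambda=C_1+1$ this is a contradiction.
\end{proof}

For the linear inequality we use the construction of invariant measures by averaging, due to Plante \cite{Plante} and Sullivan \cite{Sullivan1}.

\begin{proof}[Proof of Lemma \ref{linear}]
Suppose that there are discs $D_i$ with $L_i/A_i\to0$. By \eqref{trivial}, $A_i\to\infty$. Fix $r<i_0/4$. Cover $\partial D_i$ by $n_i\le1+L_i/r$ geodesic discs centered on $\partial D_i$, with radii in $(r,2r)$ and with boundary circles in general position.

Let $\Omega_i$ be the union of $D_i$ and these discs, with its holes filled in. It is a topological disc. Its boundary consists of arcs of the $n_i$ circles, and all its interior angles are greater than $\pi$. Each circle has bounded length and bounded total absolute geodesic curvature. So
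$$L(\Omega_i)\le Cn_i,\qquad \int_{\Omega_i}K_0\,dA\ge2\pi-Cn_i,\qquad n_i=o(A(\Omega_i)).$$
Push the normalized area measure of $\Omega_i$ forward to $X$, and let $m$ be a weak limit. By the divergence theorem $m$ is an invariant measure. It satisfies $\chi(m)\ge0$, a contradiction.
\end{proof}

We turn to foliations of class (iii). Any two leafwise metrics are uniformly equivalent, so we may assume that $g_0$ is induced by a Riemannian metric on $M$ of our choice. By (F1) we regard discs as subsets of $\wt M$. For $U\subset M$ we denote its preimage in $\wt M$ by $\wt U$. We first estimate the part of a disc which lies near a torus leaf.

\begin{proposition}\label{collar}
Every torus leaf $S$ has an open neighborhood $U$ such that
$$A(D\cap\wt U)\le CL(D)^2$$
for all discs $D$ in all planes of $\F$.
\end{proposition}

\begin{proof}
Write $S=\R^2/\mathbb Z^2$. Choose a closed collar $S\times[-1,1]$ of $S=S\times\{0\}$ whose vertical segments are transverse to $\F$. Let $E_1,E_2$ be the vector fields on the collar which are tangent to $\F$ and project to the coordinate fields of $S$. Choose $\delta>0$ so that their orbits starting in $U=S\times(-\delta,\delta)$ stay in $V=S\times[-\frac12,\frac12]$ for times in $[-1,1]$.

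We claim that for $x\in U$ and $i=1,2$, either the forward or the backward $E_i$-orbit of $x$ stays in $V$ forever. Let $x$ have height $z$, say $z\ge0$. On the vertical segment through $x$, the time one map of $E_i$ is an increasing map $H$ with $H(0)=0$. If $H(z)\le z$, then $H$ maps $[0,z]$ into itself. Otherwise $H^{-1}$ does. This proves the claim.

By (F1), each component of the preimage of the collar in $\wt M$ is a properly embedded copy of $\R^2\times[-1,1]$. Let $p=(p_1,p_2)$ be the projection to $\R^2$ on each component. Along the leaves $p$ is a local diffeomorphism, and its differential and inverse differential are uniformly bounded. Parametrize $\partial D$ by arc length as $\gamma:[0,L)\to\wt M$.

Let $x\in D\cap\wt U$. The two half-orbits given by the claim stay in the leaf of $D$ and leave every compact set. So they meet $\partial D$, the $E_1$-orbit at some $\gamma(s_1)$ and the $E_2$-orbit at some $\gamma(s_2)$. Since $p_2$ is constant along $E_1$ and $p_1$ is constant along $E_2$,
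$$p(x)=\Phi(s_1,s_2):=\big(p_1(\gamma(s_2)),\,p_2(\gamma(s_1))\big).$$
The pair $(s_1,s_2)$ determines $x$, because $x$ is obtained from $\gamma(s_1)$ by following $E_1$ for the time $p_1(\gamma(s_2))-p_1(\gamma(s_1))$. Hence, for every $q\in\R^2$,
$$\#\big(p^{-1}(q)\cap D\cap\wt U\big)\le\#\Phi^{-1}(q).$$
The map $\Phi$ is smooth, with uniformly bounded Jacobian, on the set of pairs in $[0,L)^2$ for which both points lie over the open collar. The area formula, applied to $p$ and to $\Phi$, gives
$$A(D\cap\wt U)\le C\int_{\R^2}\#\Phi^{-1}(q)\,dq\le CL^2 .\qedhere$$
\end{proof}

Let $\operatorname{Fill}(\partial D)$ be the infimum of the areas of Lipschitz discs in $\wt M$ which span $\partial D$.

\begin{proposition}\label{calibration}
All discs $D$ in all planes of $\F$ satisfy
$$A(D)\le C\big(L(D)^2+\operatorname{Fill}(\partial D)\big).$$
\end{proposition}

\begin{proof}
The union of the leaves which meet no closed transversal is compact, and by (F2) these leaves are tori. Cover it by finitely many neighborhoods $U_1,\dots,U_n$ as in Proposition \ref{collar}, and let $N=M\setminus\bigcup U_j$.

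On $N$ we use the construction of \cite{Sullivan2}. Each $x\in N$ lies on an embedded closed transversal. This has a tubular neighborhood $S^1\times B^2$ in which all circles $S^1\times\{y\}$ are transverse to $\F$. The pullback of a suitably oriented bump form on $B^2$ is a closed 2-form on $M$, non-negative on the leaves and positive on the leaves near $x$. A finite sum of such forms is a closed 2-form $\omega$ which is non-negative on the leaves, and at least the area form at all points of $N$.

By (F1), $H_2(\wt M)=0$. So $\omega$ has the same integral over all discs spanning $\partial D$, and
$$A(D\cap\wt N)\le\int_D\omega\le C\operatorname{Fill}(\partial D).$$
Proposition \ref{collar} bounds the rest of $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quadratic}]
By \eqref{trivial} we need only consider discs with $A\ge1$, and these have $L^2\ge c_0$.

{\bf Case I, $M$ has neither Nil nor Sol geometry.} The lemma follows from Proposition \ref{calibration} and (F3).

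{\bf Case II, $M$ has Nil or Sol geometry.} A finite cover of $(M,\F)$ has the same planes. It has no Reeb component, because its leaves are still $\pi_1$-injective. So we may assume that $M=\Gamma\backslash\mathbf G$, where $\Gamma$ is a lattice in the simply connected group $\mathbf G=\mathrm{Nil}$ or $\mathrm{Sol}$, and that the metric is left invariant \cite{Scott}. If $\F$ has no invariant measure, then Lemma \ref{linear} gives $A\le L/h\le CL^2$. Assume that it has one.

An invariant transverse measure $\mu$ defines, by signed integration along loops, a homomorphism $\rho:\Gamma\to\R$, see \cite{Plante}. We can choose $\mu$ with $\rho\ne0$, as follows.
\begin{itemize}
\item Suppose that $\F$ has no compact leaf. By (F2) some closed transversal meets the support of $\mu$, and it has positive measure.
\item Suppose that $\F$ has a compact leaf $S$. By (F1) it is an incompressible torus, since $\Gamma$ is solvable. In the Sol case $S$ is isotopic to a fiber of the torus bundle $M\to S^1$. In the Nil case it is isotopic to the preimage of an essential simple closed curve under the circle bundle $M\to T^2$. In both cases $S$ is non-separating, and we let $\mu$ count intersections with $S$.
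\end{itemize}

Integrating $\mu$ from a base point gives a locally bounded function $\lambda$ on $\wt M=\mathbf G$ which is constant on the leaves and satisfies $\lambda(\gamma x)=\lambda(x)+\rho(\gamma)$. On leaves carrying an atom we take the one-sided limit.

The homomorphism $\rho$ vanishes on $\Gamma\cap[\mathbf G,\mathbf G]$, because $[\Gamma,\Gamma]$ has finite index in this group. Hence $\rho$ extends to a non-zero homomorphism $\ell:\mathbf G\to\R$. The function $\lambda-\ell$ is $\Gamma$-invariant, so it is bounded by some $R>0$. Thus every leaf in $\mathbf G$ lies in a left translate of the slab $\{|\ell|\le R\}$.

In both groups $\ker\ell$ is isomorphic to $\R^2$, and it acts isometrically and cocompactly on the slab. So the slab is bi-Lipschitz to $\R^2\times[-1,1]$. It follows that $\operatorname{Fill}(\partial D)\le CL^2$, and Proposition \ref{calibration} completes the proof.
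\end{proof}

\section{Cigar solitons in Reeb components}

It remains to prove Theorem \ref{Main1}(ii). Long time existence and the upper bound for $|K|$ are contained in Theorem \ref{Main2}. Recall that the \emph{cigar soliton} is, up to a constant factor, the metric
$$g_\Sigma=\frac{|d\zeta|^2}{1+|\zeta|^2}\quad\text{on }\C .$$
Let $P$ be an interior leaf of a Reeb component with boundary torus $S$.

\begin{proposition}\label{cylinder}
There are a conformal diffeomorphism $z:P\to\C$ and a constant $C_2$ such that, for all $t\ge0$,
$$g(t)\le C_2^2\,\frac{|dz|^2}{|z|^2}.$$
\end{proposition}

\begin{proof}
On the inner side of $S$ the holonomy of the meridian is trivial, and that of a suitably oriented longitude is a contraction. Hence, outside a compact disc, $P$ lies in a collar of $S$, and the collar projection identifies it with half of an infinite cyclic cover of $S$. This identification is bi-Lipschitz. So there is a bi-Lipschitz diffeomorphism $\zeta:(P,g_0)\to(\C,g_\Sigma)$.

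In particular $P$ is conformally $\C$. Choose a conformal coordinate $z$ which vanishes where $\zeta=0$, and write
$$g(t)=e^v\frac{|dz|^2}{|z|^2}.$$

We first bound $v$ from above at $t=0$. By bounded geometry there is $r_0>0$ such that each ball $B(x,r_0)$ has an isothermal coordinate $\xi$ with $|\xi|\le C$ and $g_0\le C|d\xi|^2$. If $|\zeta(x)|\ge1$, this ball contains the set $\{|\zeta-\zeta(x)|\le c|\zeta(x)|\}$. The map $\zeta\mapsto z$ is a quasiconformal homeomorphism of $\C$ fixing $0$, hence it is quasisymmetric \cite{AIM}. Therefore the ball also contains $\{|z-z(x)|\le c'|z(x)|\}$. Cauchy's estimate gives $|d\xi/dz|\le C/|z|$ at $x$, which bounds $v(x,0)$. On $\{|\zeta|\le1\}$ the bound follows from compactness. So $v(\cdot,0)\le2\log C_2$ for some $C_2$.

Since $|dz|^2/|z|^2$ is flat, we have
$$\partial_tv=-2K=\Delta_{g(t)}v\quad\text{on }\{z\ne0\}.$$
On a finite time interval $v$ is bounded above and tends uniformly to $-\infty$ at $z=0$. Thus $(v-2\log C_2)_+$ is a bounded subsolution of the heat equation on $P$ which vanishes at $t=0$. The flow is complete and has bounded curvature, so by the maximum principle this function vanishes for all $t$.
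\end{proof}

\begin{theorem}
For all $t\ge0$ we have $\sup_PK(\cdot,t)\ge C_2^{-2}$. There are $x_j\in P$ and $t_j\to\infty$ such that $(P,g(t_j+t),x_j)$ converges smoothly in the pointed sense to a cigar soliton.
\end{theorem}

\begin{proof}
Fix $t$, and let $\kappa=\max\{\sup_PK(\cdot,t),0\}$. By Proposition \ref{cylinder}, every disc $\{|z|\le r\}$ has $L\le2\pi C_2$. Since $g(t)$ is equivalent to $g_0$, the area of $P$ is infinite. So one of these discs has area $2\pi C_2^2$. Bol's inequality \eqref{Bol} for this disc reads
$$4\pi^2C_2^2\ge8\pi^2C_2^2-4\pi^2\kappa C_2^4 .$$
Hence $\kappa\ge C_2^{-2}$, which is the first assertion.

By Theorem \ref{Main2} the number
$$\kappa_\infty=\limsup_{t\to\infty}\,\sup_PK(\cdot,t)$$
is finite, and we have just seen that it is positive. Choose $x_j\in P$ and $t_j\to\infty$ with $K(x_j,t_j)\to\kappa_\infty$.

By the remark at the beginning of Section 4, inequality \eqref{noncollapse} holds for all bounded sets of finite perimeter. With the coarea formula it gives a lower bound for the area of unit balls, uniformly in time. Since the curvature is bounded, the injectivity radius is bounded below as well.

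By Hamilton's compactness theorem \cite{Hcomp}, a subsequence of $(P,g(t_j+t),x_j)$ converges to a complete non-compact Ricci flow defined for all $t\in\R$. By \eqref{lower} its curvature satisfies $0\le K\le\kappa_\infty$, and the value $\kappa_\infty$ is attained. By the strong maximum principle $K>0$, so the limit surface is diffeomorphic to $\R^2$.

A complete simply connected eternal solution of bounded positive curvature, whose curvature attains its space-time maximum, is a steady gradient soliton \cite{Heternal}. In dimension two such a soliton is the cigar \cite{H}. This finishes the proof of Theorem \ref{Main1}.
\end{proof}

\end{document}
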